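# The periodic directed landscape by Lindeberg replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction and characterization of the periodic directed landscape of Aggarwal, Corwin and Schmid, and prove that periodic exponential last passage percolation and periodic ASEP converge to it. The main step is a Lindeberg replacement of thin time slabs, in which at most three locations on the circle interact. We also correct the local condition in the published characterization: agreement with the full-space landscape on arcs of length $r$ determines the law if $r>1/2$, but not if $r<1/2$.

## 1. Introduction and main results

### 1.1. Preface

The directed landscape $\mathcal L$ of Dauvergne, Ortmann and Virág [DOV] is the expected limit of models in the Kardar–Parisi–Zhang (KPZ) class on the line. Convergence is known for exponential last passage percolation (LPP) [DV] and for the asymmetric simple exclusion process (ASEP) [ACH1, ACH2]. On a ring, exact formulas for the totally asymmetric process led to the periodic KPZ fixed point [BL, BLL].

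Aggarwal, Corwin and Schmid [ACS] introduced the periodic directed landscape as the common limit of periodic LPP and periodic ASEP. They glue full-space landscapes into patched approximations and show that these form a Cauchy sequence. Their convergence proofs rely on moderate deviations for periodic geodesics and for second class particles.

Here we prove these results without patched landscapes, second class particles, or imported estimates for periodic models. We quote only results about the line: the parabolic shape of $\mathcal L$, the two convergence theorems, and standard tail bounds.

### 1.2. Overview of main results

The ring has size $N$ and filling $k/N$. We use the scalings of [ACS], recalled in Sections 3.1 and 4.1. Let $\mathbb T=\mathbb R/\mathbb Z$, and write $(f\circ L_{s,t})(y)=\sup_x\,(f(x)+L(x,s;y,t))$.

**Theorem A.** *Fix $q\in[0,1)$ and $\theta\in(0,1)$, and let $k=\theta N+o(\sqrt N)$. Let $\mathfrak h^{N,1},\dots,\mathfrak h^{N,m}$ be rescaled height functions of periodic ASEPs under the basic coupling. Suppose that their initial data are independent of the clocks and converge jointly in law in $C(\mathbb T)$ to $f^1,\dots,f^m$. Then, jointly over $j$ and over $t$ in any countable set of positive times,*
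$$\mathfrak h^{N,j}(\cdot,t)\Rightarrow f^j\circ\mathcal L^{\rm per}_{0,t}\qquad\text{in }C(\mathbb T).$$
*Here $\mathcal L^{\rm per}$ is the function in Theorem B, taken independent of the $f^j$.*

The stochastic domination assumption of [ACS] on the initial data is not needed. In [ACS] the density may vary in a compact subset of $(0,1)$, although the full-line theorem quoted there is for fixed density. Our proof applies along every such sequence for which the full-line theorem holds. We do not extend that theorem beyond the sequences in Theorem A.

For a random function $L$ on $(\mathbb T\times\mathbb R)^2_\uparrow$, let $e_{r,\rho}(\varepsilon)$ be the supremum, over rectangles $R=[a,a+r]\times[b,b+\varepsilon]$, of the total variation distance between the restrictions of $L$ and $\mathcal L$ to
$$\{(x,s;y,t)\in R^2_\uparrow:|x-y|\le\rho\}.$$

**Theorem B.** *There is a random continuous function $\mathcal L^{\rm per}$ on $(\mathbb T\times\mathbb R)^2_\uparrow$ with the following properties.*

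*(i) For all $r<1$ and $\rho<1/2$, we have $e_{r,\rho}(\varepsilon)\le C\exp(-c\varepsilon^{-3/2})$.*

*(ii) The functions $\mathcal L^{\rm per}(\cdot,s_i;\cdot,t_i)$ are independent if the intervals $(s_i,t_i)$ are disjoint.*

*(iii) Almost surely, for all $x,y$ and $s<u<t$,*
$$\mathcal L^{\rm per}(x,s;y,t)=\max_{z\in\mathbb T}\big(\mathcal L^{\rm per}(x,s;z,u)+\mathcal L^{\rm per}(z,u;y,t)\big).$$

*Any random continuous function has the law of $\mathcal L^{\rm per}$ if it satisfies (ii), (iii) and*

*(i′) for some $r>1/2$, we have $e_{r,1/3}(\varepsilon)=o(\varepsilon)$ as $\varepsilon\to0$.*

*The same holds with times restricted to $[0,1]$.*

This is [ACS, Theorem 2.20], with better rates and two necessary corrections.

First, [ACS] state (i) without the restriction $|x-y|\le\rho$. For $r<1/2$ that is our statement with $\rho=r$. For $r>1/2$ it is impossible on a circle, since $L(0,0;r,\varepsilon)$ would be close to both $-r^2/\varepsilon$ and $-(1-r)^2/\varepsilon$. The unrestricted statement does hold on the universal cover (Proposition 3.3).

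Second, [ACS] assert uniqueness from agreement on rectangles of any one width $r\in(0,1)$. This is false for every $r<1/2$, as Appendix B shows. So the threshold in (i′) is sharp.

**Theorem C.** *If $k/N$ stays in a compact subset of $(0,1)$, then the rescaled periodic last passage times converge in law to $\mathcal L^{\rm per}$, uniformly on compact sets.*

### 1.3. Further directions

We do not treat the borderline width $r=1/2$. It would also be natural to try the argument below on other geometries, such as an interval with reservoirs.

### 1.4. Replacement method

As in [ACS], we compare a periodic model with full-space models that share its randomness in a window. This identifies the limit on each proper arc for a short time. The difficulty is that laws on overlapping arcs do not by themselves determine a joint law around the circle.

To resolve this, cut time into slabs of duration $\varepsilon$ and exchange the slabs of one candidate limit for those of another, one at a time. A slab differs from a deterministic parabola by about $\varepsilon^{1/3}$. In a Taylor expansion around that parabola, terms of order four are therefore $o(\varepsilon)$. A term of order at most three involves at most three locations. Any three points of $\mathbb T$ lie in an arc of length $2/3$, and there the two candidates have almost the same law.

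The exchange is Lindeberg's method (see [C]). To our knowledge, exchanging time slabs is also the strategy behind the full-space characterization of Dauvergne and Zhang [DZ]. Height monotonicity, our tool for ASEP, is central in [ACH2]. Related results on spatial locality are the mixing estimate of Himwich and Parekh [HP] and the two-dimensional noise property of Ganguly, Ginsburg and Himwich [GGH, Theorem 7.4]. We use neither.

### 1.5. Organization of the paper

Section 2 proves uniqueness for $r>2/3$, which is all that Theorems A and C require. Section 3 proves existence and Theorem C. Section 4 proves Theorem A, using a chaining estimate from Appendix A. Appendix B treats the threshold $1/2$.

### 1.6. Notation

The distance on $\mathbb T$ is $d$, and $\Delta_\ell=\{(x,y)\in\mathbb T^2:d(x,y)\le\ell\}$. We identify arcs with intervals of $\mathbb R$. For a space-time set $R$, the set $R^2_\uparrow$ consists of the pairs $(x,s;y,t)\in R^2$ with $s<t$. We write $L_{s,t}(x,y)=L(x,s;y,t)$. Constants $c,C>0$ may change from line to line. When we apply Skorokhod's representation theorem, the underlying weights or clocks are put on the same space by conditional sampling.

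## 2. Characterization of the periodic directed landscape

### 2.1. The full-space directed landscape

The landscape $\mathcal L$ is continuous, invariant in law under translations and KPZ scaling, and satisfies metric composition with the maximum attained [DOV]. Fix a compact time interval $J$. Let $\Theta\ge1$ be the least number such that
$$\Big|\mathcal L(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\Theta\,(t-s)^{3/10}(1+|x-y|)\tag{2.1}$$
for all $s<t$ in $J$ and all $x,y\in\mathbb R$ with $\min(|x|,|y|)\le4$. By [DOV, Corollary 10.7],
$$\mathbb P(\Theta>m)\le C\exp(-cm^{3/2}).$$

### 2.2. Local landscapes

Fix $r\in(1/2,1)$, $\ell\in(0,1/3]$, and a countable dense set $D\subset J$ that is closed under rational convex combinations.

**Definition 2.1.** A *local landscape* is a family of random continuous functions $K_{s,t}:\Delta_\ell\to\mathbb R$, indexed by $s<t$ in $D$, with two properties.

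(a) Functions belonging to disjoint open time intervals are independent.

(b) Uniformly over arcs $A$ of length $r$ and times $b<b+\varepsilon$ in $D$, the family
$$\big(K_{s,t}(x,y):x,y\in A,\ |x-y|\le\ell,\ b\le s<t\le b+\varepsilon\big)$$
is within total variation distance $o(\varepsilon)$ of the same family for $\mathcal L$.

Fix $s<t$ in $D$ and put $\delta=t-s$. For $n\ge1$, set $\varepsilon=\delta/n$, $s_i=s+i\varepsilon$ and $X_i=K_{s_{i-1},s_i}$. For an arc $I$ of length $\ell$, define the confined passage time
$$T_I(x,y)=\max\Big\{\sum_{i=1}^nX_i(z_{i-1},z_i):z_0=x,\ z_n=y,\ \text{all }z_i\in I\Big\}.$$

**Lemma 2.2.** *Outside an event of probability $o(\delta)$, we have $K_{s,t}(x,y)=T_I(x,y)$ for all $n$, all $I$, and all $x,y$ in the middle half of $I$.*

*Proof.* There are finitely many arcs of length $r$ such that every arc of length $\ell$ lies in one of them. By (b), we may therefore replace $K$ by $\mathcal L$ and take $I\subset[0,1]$.

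Without the constraint $z_i\in I$, the maximum equals $\mathcal L(x,s;y,t)$. Each point of a maximizing sequence satisfies
$$\mathcal L(x,s;y,t)=\mathcal L(x,s;z_i,s_i)+\mathcal L(z_i,s_i;y,t).$$
Suppose $z_i\notin I$. Then $w=|x-z_i|+|z_i-y|\ge|x-y|+\ell/2$. For $\delta\le1$, (2.1) and Cauchy–Schwarz give
$$-\frac{(x-y)^2}\delta-2\Theta\le-\frac{w^2}\delta+\Theta(2+w).$$
Hence $\ell w/(2\delta)\le\Theta(4+w)$. This forces $\Theta\ge c/\delta$, which has probability $o(\delta)$. ∎

**Proposition 2.3.** *Let $K$ and $K'$ be local landscapes with $r\ge2/3+\ell$. The restrictions of $K_{s,t}$ and $K'_{s,t}$ to $\Delta_{\ell/2}$ are within total variation distance $o(t-s)$, uniformly in $s$ and $t$.*

*Proof.* Take $K$ and $K'$ independent. Any three arcs $I_1,I_2,I_3$ of length $\ell$ lie in an arc of length $r$. So (b) gives
$$\big\|\mathrm{Law}(X_i|_U)-\mathrm{Law}(X_i'|_U)\big\|_{\rm TV}=o(\varepsilon),\qquad U=I_1^2\cup I_2^2\cup I_3^2.\tag{2.2}$$
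Put $\Pi(x,y)=-d(x,y)^2/\varepsilon$. Since $2/7<3/10$, (b) and (2.1) give
$$\mathbb P\big(\|X_i-\Pi\|_\infty>\varepsilon^{2/7}\big)=o(\varepsilon),\tag{2.3}$$
and likewise for $X_i'$.

Fix pairs $(x_j,y_j)\in\Delta_{\ell/2}$ for $j\le m$, and arcs $I_j$ of length $\ell$ containing them in their middle halves. Fix a smooth $F:\mathbb R^m\to[0,1]$ with bounded derivatives. Consider the vector $(T_{I_j}(x_j,y_j))_{j\le m}$ computed from
$$X_1,\dots,X_{i-1},\,X,\,X'_{i+1},\dots,X'_n.$$
Condition on all these entries except $X$, and call the vector $V(X)$. Its coordinate $V_j$ depends only on $X|_{I_j^2}$ and is $1$-Lipschitz in the supremum norm.

Let $\xi_j(X)$ be $V_j(X)-V_j(\Pi)$, truncated to $[-\varepsilon^{2/7},\varepsilon^{2/7}]$. For $X=X_i$ or $X=X_i'$, the truncation has no effect outside an event of probability $o(\varepsilon)$, by (2.3). Taylor's formula gives
$$\mathbb E\,F(V(X))=\sum_{|\beta|\le3}\frac{\partial^\beta F(V(\Pi))}{\beta!}\,\mathbb E\,\xi(X)^\beta+O(\varepsilon^{8/7})+o(\varepsilon).$$
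Each monomial $\xi(X)^\beta$ is a bounded function of $X$ restricted to at most three of the squares $I_j^2$. By (2.2), replacing $X_i$ by $X_i'$ changes the right side by $o(\varepsilon)$, uniformly in the conditioning.

The $n$ replacements together cost $n\cdot o(\delta/n)$, which tends to zero as $n\to\infty$. By Lemma 2.2,
$$\big|\mathbb E\,F\big((K_{s,t}(x_j,y_j))_j\big)-\mathbb E\,F\big((K'_{s,t}(x_j,y_j))_j\big)\big|\le o(\delta).$$
This error comes only from Lemma 2.2, so it does not depend on $m$, $F$ or the pairs. Taking the supremum over these gives the total variation bound. ∎

Coupling the steps of a partition independently, and summing the errors, gives the following.

**Corollary 2.4.** *Under the same assumptions, consider partitions $t_0<\dots<t_p$ in $D$ with mesh tending to zero. The sequences $(K_{t_{i-1},t_i})_i$ and $(K'_{t_{i-1},t_i})_i$ can be coupled to agree on $\Delta_{\ell/2}$ with probability tending to one.*

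### 2.3. From local landscapes to uniqueness

It remains to rule out long jumps.

**Lemma 2.5.** *Let $L$ be continuous and satisfy (i′) and (iii). Almost surely there is $\varepsilon>0$ such that, for all $x,y$ and all $s<t\le s+\varepsilon$ in $J$,*
$$L(x,s;y,t)\le2-\frac{d(x,y)^2}{9(t-s)},\qquad L(y,s;y,t)\ge-1.$$
*In particular, for times in $J$, the function $L$ is bounded above and $L(y,s;y,t)$ is bounded below.*

*Proof.* Apply (i′) and (2.1) to $O(1/\varepsilon)$ overlapping rectangles. With probability tending to one as $\varepsilon\to0$,
$$\big|L(x,s;y,t)+d(x,y)^2/(t-s)\big|\le1\quad\text{whenever }d(x,y)\le1/3,\ t-s\le2\varepsilon.$$
Now suppose $d(x,y)>1/3$ and $\delta=t-s\le\varepsilon$. Choose $y'$ with $d(x,y')=1/3$ and $d(y,y')\le1/6$. By (iii),
$$L(x,s;y,t)\le L(x,s;y',t+\delta)-L(y,t;y',t+\delta)\le2-\frac1{18\delta}+\frac1{36\delta}=2-\frac1{36\delta}.$$
This suffices because $d\le1/2$. Near the right end of $J$, extend backward from $s$ instead. The last assertion follows by continuity. ∎

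*Proof of uniqueness in Theorem B, for $r>2/3$.* Let $L$ and $L'$ satisfy (i′), (ii) and (iii). For small $\ell$, their restrictions to $\Delta_\ell$ are local landscapes with $r\ge2/3+\ell$.

Fix finitely many quadruples $(x,s;y,t)$ with times in $D$. Take partitions that contain these times and have mesh $\varepsilon\to0$. By (iii), each $L(x,s;y,t)$ is a maximum of sums of terms $L_{t_{i-1},t_i}(z_{i-1},z_i)$. By Lemma 2.5, a sum with a step longer than $\ell/2$ is at most
$$2\max(\sup L,0)+2-\ell^2/(36\varepsilon),$$
which tends to $-\infty$. So, with probability tending to one, the maxima may be restricted to steps in $\Delta_{\ell/2}$. The same holds for $L'$. By Corollary 2.4, $L$ and $L'$ have the same finite-dimensional distributions at times in $D$. Continuity finishes the proof. ∎

Lemma 2.5 has one more consequence. For continuous $f$, the functions $h_t=f\circ L_{0,t}$ and $h_0=f$ are uniformly bounded on bounded time intervals. Hence, for all sufficiently fine partitions,
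$$h_{t_i}(y)=\max_{d(x,y)\le\ell/2}\big(h_{t_{i-1}}(x)+L_{t_{i-1},t_i}(x,y)\big)\quad\text{for all }i,y.\tag{2.4}$$

## 3. Construction from periodic exponential last passage percolation

### 3.1. Basic definitions and the full-space limit

Put $\theta=k/N$, $\chi=\theta(1-\theta)$ and $S=N^{3/2}/\sqrt{8\chi}$. Give the point
$$x\,(N-k,-k)+St\,\big((1-\theta)^2,\theta^2\big)$$
the coordinates $(x,t)$. An up or right lattice step increases $t$ and changes both coordinates by $o(1)$.

Given variables $(\omega_v)_{v\in\mathbb Z^2}$, an up-right path $\pi$ from time $s$ to time $t$ has *weight*
$$\sqrt{2\chi/N}\,\Big(\sum_{v\in\pi}\omega_v-S(t-s)\Big).$$
The last vertex is omitted from the sum, so weights add under concatenation. The *range* of a path is the diameter of its set of $x$-coordinates.

Let $L^N(x,s;y,t)$ be the maximal weight when the $\omega_v$ are independent rate one exponentials; real arguments are rounded to the lattice. Define $\bar L^N$ in the same way for the environment that is invariant under $x\mapsto x+1$ and otherwise independent. The periodic passage time in Theorem C is
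$$L^{N,\rm per}(x,s;y,t)=\max_{j\in\mathbb Z}\bar L^N(x+j,s;y,t).$$

**Theorem 3.1** ([DV]). *If $\theta$ stays in a compact subset of $(0,1)$, then $L^N\Rightarrow\mathcal L$ uniformly on compact sets.*

For fixed $\theta$ this is [DV, Theorem 1.7 and Remark 1.10]. For varying $\theta$, [DV, Section 13] gives hypograph convergence, which we upgrade as follows. In a suitable coupling, $\limsup L^N(\mathbf p_N)\le\mathcal L(\mathbf p)$ whenever $\mathbf p_N\to\mathbf p$, and for each $\mathbf p$ some sequence attains the limit $\mathcal L(\mathbf p)$. The first property is the uniform upper bound.

For the lower bound we use [BGZ, Theorem 4.2(i)]. It says that all passage times from the first to the last third of an $n\times n^{2/3}$ parallelogram exceed their means minus $mn^{1/3}$, except with probability $Ce^{-cm^3}$, uniformly over slopes in a compact range. By a union bound, $L^N\ge-\delta^{1/4}$ for all pairs in a given bounded set with $\delta\le t-s\le2\delta$ and $|x-y|\le\delta$, with probability tending to one as $N\to\infty$ and then $\delta\to0$. Attaching two such pieces to the attaining sequences of a finite $\delta/4$-net gives the uniform lower bound.

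### 3.2. Comparison with full-space passage times

For $a\in\mathbb Q$, *chart $a$* is the environment that equals the periodic one on the window $a\le x<a+1$ and has fresh independent weights elsewhere. We take chart $a+1$ to be the translate of chart $a$. Each chart is an i.i.d. environment; call its passage times $L^{N,a}$. By Theorem 3.1 and Skorokhod's theorem, along a subsequence we may assume that almost surely $L^{N,a}\to\mathcal L^a$ locally uniformly for every $a$. Each $\mathcal L^a$ is a directed landscape.

Fix $\eta\le1/20$ with $1/\eta\in\mathbb N$. Let $M\ge1$ be the least number such that
$$|\mathcal L^a(x,s;y,t)+(x-y)^2/(t-s)|\le M$$
for all $a\in\eta\mathbb Z$, all $x,y\in[a,a+1]$, and all times within distance one of $J$. By (2.1), $\mathbb P(M>m)\le C\exp(-cm^{3/2})$. Put $\varepsilon_0=\eta^2/(12M)$.

**Lemma 3.2.** *Almost surely, for every $\delta_0>0$ and all large $N$, the following hold for all $\delta\in[\delta_0,\varepsilon_0]$ and all times in $J$.*

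*(a) In the periodic environment, a path of duration at most $\delta$ has weight at most $3M$. If its range is at least $w\in[\eta,1-2\eta]$, its weight is at most $9M-w^2/\delta$.*

*(b) Let $t-s=\delta$, $a\in\eta\mathbb Z$ and $x,y\in[a+2\eta,a+1-2\eta]$. Then $\bar L^N(x,s;y,t)=L^{N,a}(x,s;y,t)$. This value exceeds the weight of every periodic path of duration at most $\delta$ and range at least $|x-y|+\eta$.*

*Proof.* We first claim that lattice points in window $a$ with $0\le t-s\le\delta$ satisfy
$$L^{N,a}(x,s;y,t)\le3M-(x-y)^2/\delta.\tag{3.1}$$
Indeed, for fixed $\tau>0$, the left side is at most
$$L^{N,a}(x,s;y,t+\tau)-L^{N,a}(y,t;y,t+\tau)\le2M-\frac{(x-y)^2}{\delta+\tau}+o(1),$$
by uniform convergence. Taking $\tau$ small in terms of $\delta_0$ proves (3.1).

(a) Cut the path each time the range of the current piece reaches $w$. Every piece lies in some window with $a\in\eta\mathbb Z$. A completed piece ends at one of its horizontal extremes. Splitting it at the other extreme and applying (3.1) twice bounds its weight by $6M-w^2/\delta$, which is negative. The final piece has weight at most $3M$. Summing gives both claims, with $w=\eta$ for the first.

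(b) Put $w=|x-y|+\eta$. Since $w^2-(x-y)^2\ge\eta^2\ge12M\delta$, for large $N$ we have
$$L^{N,a}(x,s;y,t)\ge-2M-(x-y)^2/\delta>9M-w^2/\delta.$$
A path in chart $a$ that leaves the window visits a point of the window at horizontal distance at least $w$ from $x$ or from $y$. By (3.1), its weight is at most $6M-w^2/\delta$. So the chart geodesic stays in the window, where the two environments coincide. By (a), it beats every periodic path of range at least $w$, and in particular every periodic path that leaves the window. ∎

### 3.3. Convergence to the periodic directed landscape

**Proposition 3.3.** *Every subsequence has a further subsequence along which $\bar L^N$ and $L^{N,\rm per}$ converge in law, locally uniformly, to continuous functions $\bar L$ and $L$. The function $L$ satisfies (i)–(iii). The function $\bar L$ satisfies (i) without the restriction on $|x-y|$.*

*Proof.* Take $\eta=1/20$. By Lemma 3.2(b), $\bar L^N$ converges locally uniformly to a continuous function on
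$$U=\{|x-y|\le3/4,\ 0<t-s\le\varepsilon_0\}.$$
Fix a compact set $Q$ of pairs with times in $J$. There is a finite random $B$ with two properties for large $N$. Every periodic path with times in $J$ has weight at most $B$, by Lemma 3.2(a). Also $\bar L^N\ge-B$ on $Q$, by subdividing straight segments into pairs from $U$.

A path that has range at least $1/2$ during a time interval of length $\delta$ has weight at most $2B+9M-1/(4\delta)$. Fix $\delta$ so small that this is below $-B$, and smaller than all durations in $Q$. Then no geodesic for $\bar L^N$ or $L^{N,\rm per}$ on $Q$ moves this fast. In particular, only boundedly many translates contribute to $L^{N,\rm per}$ on $Q$.

A geodesic from $\mathbf u$ to $\mathbf v$ thus passes through a point $\mathbf w$ about $\delta/2$ earlier than $\mathbf v$ and within horizontal distance $1/2$ of it. For $\mathbf v'$ near $\mathbf v$,
$$\bar L^N(\mathbf u;\mathbf v')-\bar L^N(\mathbf u;\mathbf v)\ge\bar L^N(\mathbf w;\mathbf v')-\bar L^N(\mathbf w;\mathbf v).$$
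The right side is uniformly small, by the convergence on $U$. We may exchange $\mathbf v$ and $\mathbf v'$, and treat the starting point in the same way. Hence $\bar L^N$ and $L^{N,\rm per}$ are bounded and asymptotically equicontinuous on $Q$, so they are tight. Pass to a further subsequence and include them in the Skorokhod coupling.

Time intervals with disjoint closures involve disjoint weights for large $N$. This gives (ii), by continuity. Every lattice path from time $s$ to time $t$ visits a point at time $u+o(1)$. Splitting there and using compactness of $\mathbb T$ gives (iii).

For (i), choose $\eta<\min((1-r)/5,\,1-2\rho)$. The base of the rectangle $R$ then lies in some $[a+2\eta,a+1-2\eta]$. On the event $\varepsilon<\varepsilon_0$, Lemma 3.2(b) gives $\bar L=\mathcal L^a$ on $R^2_\uparrow$. If $|x-y|\le\rho$, every other translate of $x$ is farther than $|x-y|+\eta$ from $y$. The same lemma then gives $L=\bar L$ at that pair. Finally, $\mathbb P(\varepsilon\ge\varepsilon_0)\le C\exp(-c\varepsilon^{-3/2})$. ∎

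*Proof of Theorem C and of existence in Theorem B.* Every subsequential limit $L$ satisfies (i)–(iii), and hence (i′) with $r=3/4$. By Section 2.3, all these limits have the same law. We call it the law of $\mathcal L^{\rm per}$. ∎

## 4. Convergence of the periodic ASEP

### 4.1. Height functions and the full-space limit

A height function is a map $h:\mathbb Z\to\mathbb Z$ with increments in $\{0,-1\}$. Each site $z$ has a rate one clock that raises $h(z)$ by one and a rate $q$ clock that lowers it by one. A move is made only if the result is a height function. The basic coupling uses the same clocks for all initial data. It preserves order and commutes with adding integers, so it does not increase supremum distances.

For periodic ASEP, the clocks are $N$-periodic and $h(z+N)=h(z)-k$. With $\theta,\chi,S$ as in Section 3.1, set
$$\mathfrak h(y,t)=\sqrt{\frac2{\chi N}}\,\Big[\theta^2St-\theta Ny-h\Big(Ny+(1-2\theta)St,\ \frac{St}{1-q}\Big)\Big],$$
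with linear interpolation in $y$. We work with times in $J=[0,1]$; longer horizons are treated identically.

**Theorem 4.1** ([ACH2, Theorem 2.10]). *Consider finitely many full-line ASEPs under the basic coupling. Suppose that the $j$-th starts at rescaled time $s_j$ from data converging uniformly to a bounded continuous $g^j$. Then, jointly over $j$ and countably many $t>s_j$, the rescaled heights converge in law, locally uniformly in $y$, to $g^j\circ\mathcal L_{s_j,t}$.*

The theorem is stated in [ACH2] for fixed $\theta$. If $\theta$ changes by $o(N^{-1/2})$, choose the scaling parameter there so that the times match. Rescaled positions and heights then change by $o(1)$ on compact sets. So the theorem covers the densities in Theorem A.

We also need control between the chosen times. Fix $y$ and a set of full-line clocks. Let $Z^N(y)$ be the supremum of $\mathfrak h(y,s)-\mathfrak h(y,u)$ over $0\le s\le u\le1$ and over all solutions driven by these clocks from time $s$.

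**Lemma 4.2.** *We have $\limsup_N\mathbb P(Z^N(y)>m)\le Ce^{-cm}$.*

The proof is in Appendix A.

### 4.2. Comparison with full-space ASEPs

Put $\eta=1/32$, and let $D$ contain $0$ and the times in Theorem A. For $a\in\eta\mathbb Z$, *chart $a$* uses the periodic clocks at sites whose current rescaled position lies in the window $(a,a+1)$, and fresh clocks elsewhere. Chart $a+1$ is the translate of chart $a$. Each chart is a set of full-line clocks. Let $Z^N$ be the maximum of $Z^N(y)$ over the charts $a$ and the points $y\in\eta\mathbb Z\cap[a,a+1]$.

Let $\mathcal C$ consist of the sums of a continuous $1$-periodic function and a continuous compactly supported function. This space is separable in the supremum norm. Apply Theorem 4.1 to a countable dense subset, in each chart. Along a subsequence, Skorokhod's theorem gives a variable $Z$ and directed landscapes $\mathcal L^a$ such that, almost surely:

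- $Z^N\to Z$;
- for all $s<t$ in $D$ and $g\in\mathcal C$, the chart $a$ evolution from time $s$ to time $t$ of any data tending uniformly to $g$ converges locally uniformly to $g\circ\mathcal L^a_{s,t}$.

The passage from the dense subset to all such data uses the contraction property. The kernel $\mathcal L^a_{s,t}$ is recovered from these limits by taking for $g$ a tall narrow bump. Hence the families $(\mathcal L^a_{s,t})_a$ are independent over disjoint time intervals.

Let $\Theta$ now denote the maximum of the constants in (2.1) over the charts with $0\le a<1$. Define the *core* $W_a=[a+3\eta,a+1-3\eta]$.

**Lemma 4.3.** *Let $s<t$ in $D$, put $H=\eta^2/(50(t-s))$, and suppose that $\Theta,Z\le H/10$. Suppose that a rescaled periodic height function converges uniformly at time $s$ to a continuous $f$ with $\max f-\min f\le H$. Then at time $t$ it converges, uniformly for $y\in W_a$, to*
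$$\max_{|x-y|\le\eta}\big(f(x)+\mathcal L^a_{s,t}(x,y)\big).$$

*Proof.* We may assume $0\le f\le H$. For $y\in[a,a+1]$, (2.1) gives $\mathcal L^a_{s,t}(y,y)\ge-H/10$ and
$$\mathcal L^a_{s,t}(x,y)\le\begin{cases}H/5,&|x-y|\le\eta,\\-25H,&|x-y|\ge\eta.\end{cases}\tag{4.1}$$
So if $g\in\mathcal C$ has oscillation at most $4H$, the maximizer in $(g\circ\mathcal L^a_{s,t})(y)$ lies within $\eta$ of $y$.

Let $\mathfrak g$ be a chart $a$ solution whose data at time $s$ tend to such a $g$. By the definition of $Z^N$, we have $\mathfrak g(y,s)-Z^N\le\mathfrak g(y,u)\le\mathfrak g(y,t)+Z^N$. Therefore, for large $N$,
$$g(y)-\frac H2\le\mathfrak g(y,u)\le\max_{|x-y|\le\eta}g(x)+\frac H2\tag{4.2}$$
for all $u\in[s,t]$ and $y\in\eta\mathbb Z\cap[a,a+1]$.

Choose a continuous $\phi:\mathbb R\to[0,1]$ that vanishes on $[a+2\eta,a+1-2\eta]$ and equals one off $(a+\eta,a+1-\eta)$. Let $\mathfrak g^\pm$ be chart $a$ solutions with data tending to $f\pm3H\phi$. Shifting these data by $o(1)$, we arrange that $\mathfrak g^-\le\mathfrak h\le\mathfrak g^+$ at time $s$, where $\mathfrak h$ is the periodic solution. By (4.2), throughout $[s,t]$,
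$$\mathfrak g^-\le-\tfrac32H,\quad\mathfrak g^+\ge\tfrac52H\qquad\text{at }y=a,\ a+1,\tag{4.3}$$
$$\mathfrak g^-\ge-\tfrac12H,\quad\mathfrak g^+\le\tfrac32H\qquad\text{on }\eta\mathbb Z\cap W_a.\tag{4.4}$$

Let $\tau$ be the first time after $s$ at which $\mathfrak h(y,\cdot)\notin(-H,2H)$ for some $y\in\eta\mathbb Z$. We claim that $\mathfrak g^-\le\mathfrak h\le\mathfrak g^+$ in the window up to and including time $\tau\wedge t$. Rescaled heights change by $o(1)$ per jump and per site. So (4.3) gives the inequalities within any bounded number of sites of the two ends, including at sites that enter the moving window. At the other sites the three processes share their clocks, so updates preserve the order. This proves the claim.

The claim holds for every $a$, and every point of $\eta\mathbb Z$ lies in some core. If $\tau\le t$, then (4.4) would give $\mathfrak h(y,\tau)\in[-H/2,3H/2]$ for all $y\in\eta\mathbb Z$, a contradiction. So the inequalities hold at time $t$. Since $\phi$ vanishes within distance $\eta$ of $W_a$, both $\mathfrak g^+(\cdot,t)$ and $\mathfrak g^-(\cdot,t)$ converge on $W_a$ to the stated limit. ∎

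### 4.3. From the comparison to the periodic limit

Put $\ell=\eta/10$. Choose a continuous $\psi\ge0$ supported in $W_0$ with $\sum_{a\in\eta\mathbb Z}\psi(\cdot-a)=1$. For $|x-y|\le\ell$, define
$$K_{s,t}(x,y)=\sum_{a\in\eta\mathbb Z}\psi(y-a)\,\mathcal L^a_{s,t}(x,y).$$
This is invariant under $(x,y)\mapsto(x+1,y+1)$, so it is a function on $\Delta_\ell$.

**Lemma 4.4.** *On the event $\mathsf E_\varepsilon=\{\Theta,Z\le\eta^2/(500\varepsilon)\}$, we have $K_{s,t}(x,y)=\mathcal L^a_{s,t}(x,y)$ whenever $t-s\le\varepsilon$, $y\in W_a$ and $|x-y|\le\ell$. Consequently $K$ is a local landscape with $r=3/4$.*

*Proof.* On $\mathsf E_\varepsilon$, Lemma 4.3 applies to every step of duration at most $\varepsilon$. Its limit is the same for all cores containing $y$, since it is the limit of one periodic process. Take for $f$ a periodic bump of height $H$ at $x$, and let its width tend to zero. It follows that
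$$\max\Big(H+\mathcal L^a_{s,t}(x,y),\ \max_{|z-y|\le\eta}\mathcal L^a_{s,t}(z,y)\Big)$$
is the same for all those cores. By (2.1), the first entry is at least $H-H/2-H/5$. By (4.1), the second is at most $H/5$. So the first entry is the larger, and the charts agree at $(x,y)$.

Every arc of length $3/4$ lies in a core, and $\mathbb P(\mathsf E_\varepsilon^c)=o(\varepsilon)$. This gives (b) of Definition 2.1. Property (a) was noted in Section 4.2. ∎

*Proof of Theorem A.* First let the initial data converge to deterministic functions. Fix finitely many times in $D$. Take partitions that start at $0$, contain these times, and have steps in $[\varepsilon/2,\varepsilon]$.

Almost surely, for all small $\varepsilon$, we can apply Lemma 4.3 successively to every step. Indeed, by (2.1), each step increases the oscillation of the limiting height by at most $3\Theta\varepsilon^{3/10}$. So the oscillation remains $O(\varepsilon^{-7/10})$, whereas $H\ge c/\varepsilon$.

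The same oscillation bound and (2.1) force every maximizer to lie within $\ell/2$ of $y$. By Lemma 4.4, the limiting heights therefore obey the recursion (2.4) with $K$ in place of $L$. The functions $f^j\circ\mathcal L^{\rm per}_{0,t}$ obey it with $\mathcal L^{\rm per}$. By Corollary 2.4, the two sequences of kernels can be coupled to agree with probability tending to one as $\varepsilon\to0$. Hence the two families of heights have the same joint law.

Every subsequence thus has a further subsequence with the asserted limit. For random initial data, apply Skorokhod's theorem to the data and condition on them. ∎

## Appendix A. A time-uniform bound for ASEP

We use the following bound from [ACG, Proposition B.1]. Start the full-line ASEP from the step $h(z,0)=\max(-z,0)$, and fix $\kappa>0$. For large $T$, $|X|\le(1-\kappa)T$ and $1\le m\le T^{1/3}$,
$$\mathbb P\Big(h\big(X,\tfrac T{1-q}\big)\ge\frac{(T-X)^2}{4T}+mT^{1/3}\Big)\le Ce^{-cm}.$$

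*Proof of Lemma 4.2.* Every height function lies below the step that agrees with it at a given corner site. Place that corner at the site of rescaled position $y$ at time $s$, and use monotonicity. This gives
$$\mathfrak h(y,s)-\mathfrak h(y,u)\le G(s,u)$$
for a variable $G(s,u)$ that does not depend on the solution. Apply the quoted bound with $T=S(u-s)$ and $X=(1-2\theta)T+O(1)$. For $u-s\ge N^{-5/4}$ and $1\le m\le N^{1/20}$, it gives
$$\mathbb P\big(G(s,u)>Cm(u-s)^{1/3}\big)\le Ce^{-cm}.$$

Use this on each dyadic interval of length $2^{-j}\ge N^{-5/4}$, with $m(j+1)$ in place of $m$. For fixed large $m$ and large $N$, all these bounds hold except with probability $Ce^{-cm}$. Any $[s,u]$ is a union of at most two dyadic intervals of each such length and at most two pieces of length $O(N^{-5/4})$. The dyadic intervals contribute at most
$$Cm\sum_j(j+1)2^{-j/3}\le C'm.$$

During a remaining piece, the position $y$ moves by $O(N^{1/4})$ sites. With probability tending to one, no site that it ever visits has more than $N^{1/3}$ clock rings during any such piece, by a Poisson tail bound. So these pieces contribute $O(N^{-1/6})$. ∎

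## Appendix B. The critical width

We first record a consequence of Lemma 3.2(b).

**(B.1)** *If two intervals $I,I'$ lie in an interval of length $r<1$ and are at distance at least $\ell$, then the restrictions of $\mathcal L_{s,s+\varepsilon}$ to $I^2$ and $I'^2$ are within total variation distance $o(\varepsilon)$ of being independent.*

To see this, take $\eta<\min(\ell/2,(1-r)/5)$. Outside an event of probability $o(\varepsilon)$, for large $N$, the chart geodesics between points of $I$ stay within $\eta$ of $I$, and likewise for $I'$. The passage times then equal those confined to two disjoint strips, which are independent. Total variation is lower semicontinuous under weak convergence, so (B.1) follows. See also [HP, Lemma 3.2].

### B.1. A counterexample below one half

With $\bar L$ from Proposition 3.3, put
$$L^{(2)}(x,s;y,t)=\max_{j\in\mathbb Z}\bar L(x+2j,s;y,t).$$
The proof of that proposition, with translates by $2\mathbb Z$, shows that $L^{(2)}$ is continuous and satisfies (ii) and (iii) on $\mathbb R/2\mathbb Z$. It also gives the bound in (i) for all pairs in rectangles of any width $r<1$, because the other translates are then at distance greater than one. By KPZ scaling,
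$$\tilde L(x,s;y,t)=2^{-1/2}L^{(2)}(2x,2^{3/2}s;2y,2^{3/2}t)$$
is a continuous function on $(\mathbb T\times\mathbb R)^2_\uparrow$ that satisfies (ii), (iii), and the unrestricted form of (i) for every $r<1/2$.

However, $\tilde L(0,0;0,\varepsilon)=\tilde L(\frac12,0;\frac12,\varepsilon)$ almost surely. For $\mathcal L^{\rm per}$, by (i) and (B.1), these two values are within total variation distance $o(1)$ of independent scaled Tracy–Widom variables. So $\tilde L$ does not have the law of $\mathcal L^{\rm per}$.

### B.2. Uniqueness above one half

The assumption $r>2/3$ entered Section 2 only through (2.2). The next lemma supplies (2.2) with $\ell/2$ in place of $\ell$, and so completes the proof of Theorem B. It adapts the classical fact that a product of pairwise orthogonal continuous martingales is a local martingale.

**Lemma B.2.** *Let $K,K'$ be local landscapes with $r\ge1/2+2\ell$. For any three arcs of length $\ell/2$, the restrictions of $K_{s,t}$ and $K'_{s,t}$ to the union of their squares are within total variation distance $o(t-s)$.*

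*Proof.* Enlarge the arcs to concentric arcs $I_1,I_2,I_3$ of length $\ell$. If two of these are within distance $\ell$ of each other, all three lie in an arc of length $r$, and Definition 2.1(b) suffices. Otherwise any two lie in an arc of length $r$. By (b) and (B.1), the restrictions of $X_i$ to any two of the squares $I_j^2$ are then within $o(\varepsilon)$ of being independent.

Let $F_j$ be a bounded Lipschitz function of finitely many values of $T_{I_j}$. Let $\zeta^j_i$ be the increments of the martingale $\mathbb E[F_j\mid X_1,\dots,X_i]$. Given the past, $\zeta^j_i$ is a bounded centered function of $X_i|_{I_j^2}$. So the conditional mean of $\zeta_i^j\zeta_i^{j'}$ is $o(\varepsilon)$ for $j\ne j'$. By (2.3), $|\zeta_i^j|\le C\varepsilon^{2/7}$ outside an event of probability $o(\varepsilon)$. Telescoping the product of the three martingales gives
$$\big|\mathbb E[F_1F_2F_3]-\mathbb EF_1\,\mathbb EF_2\,\mathbb EF_3\big|\le n\cdot o(\varepsilon)+C\varepsilon^{2/7}\sum_i\mathbb E|\zeta^1_i\zeta^2_i|.$$
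The sum is bounded, by Cauchy–Schwarz and orthogonality of martingale increments. So the right side tends to zero as $n\to\infty$.

The three groups of confined passage times are thus independent in any subsequential limit with values in $[-\infty,\infty]$. By Lemma 2.2, every finite-dimensional law of $K_{s,t}$ on the three original squares is within $o(\delta)$ of a product measure. It is therefore within $o(\delta)$ of the product of its three marginals, and by (b), of the product of the corresponding marginals of $\mathcal L$. These errors do not depend on the points chosen. The same holds for $K'$, which proves the lemma. ∎
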